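# Error estimates up to the free boundary for energetic variational schemes for the porous medium equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan, Liu, Wang and Yue proved that two Lagrangian schemes for the one-dimensional porous medium equation converge at the rate $O(\tau+h^2)$, provided the solution is smooth and strictly positive and the step sizes are coupled. We first remove the coupling. We then show that positivity cannot simply be dropped: for some compactly supported data with smooth pressure, the numerical interface of these schemes never moves in the limit. The obstruction disappears if the mobility is averaged differently, which leads to a fully implicit particle scheme. For this scheme we bound the error of all trajectories, interfaces included, for every $m>1$, with no step-ratio condition and no smoothness assumption on the solution. If the initial pressure is $C^{1,1}$ on its support, the error is $O((\tau+h)|\log(\tau+h)|)$ before, at and after a waiting time, and the spatial order is sharp up to the logarithm. Algebraic rates hold for rougher data, and a convergent approximation of the waiting time follows. For smooth non-degenerate fronts, a graded mesh restores the rate $O(\tau+h^2)$.

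## 1. Introduction and Background

The porous medium equation (PME)
$$\partial_tf=\partial_x^2(f^m),\qquad m>1,$$
governs the density $f\ge0$ of a gas in a porous material and several other nonlinear diffusion processes [18]. This paper concerns the accuracy of Lagrangian schemes for it in one space dimension.

The equation degenerates where $f=0$. Compactly supported data therefore produce interfaces, which travel at finite speed and at which $f$ is not smooth. If the initial pressure is flat near an interface, that interface rests until a *waiting time* and may then start abruptly.

For Eulerian difference schemes, DiBenedetto and Hoff [5] and Hoff and Lucier [13] proved error bounds of fractional order, including bounds for the interface. Monsaingeon [15] treated more general nonlinearities without a rate. Nearest-neighbour particle schemes were studied by Gosse and Toscani [12], Westdickenberg and Wilkening [19], and Matthes and Osberger [14]. Recently Di Francesco and Matthes [6] proved a discrete Aronson–Bénilan estimate for the time-continuous scheme with equal masses, and deduced convergence, without a rate, for $L^1$ data. Gallouët, Mérigot and Natale [11] obtained rates for a different particle method when the solution is smooth.

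As for the waiting time, Nakaki and Tomoeda [16] computed it through an auxiliary blow-up problem. Fischer and Matthes [10] showed that the spatial discretization used below exhibits waiting, with a mesh-independent lower bound for its duration.

Our starting point is the energetic variational approach of Duan, Liu, Wang and Yue [8]. They consider three energy densities:

- Case 0: $f^m/(m-1)$;
- Case 1: $f\ln f$;
- Case 2: $1/(2f)$.

They build schemes in Cases 1 and 2. Their convergence theorem [8, Theorem 4.3] gives the rate $O(\tau+h^2)$ for smooth solutions bounded away from zero, by a proof that ties $h$ to $\tau$; see also [9] and the second-order scheme in [7]. Free boundaries and waiting times are treated there by experiment only.

We prove the following.

1. The estimate of [8] holds for the same two schemes with no relation between $\tau$ and $h$ (Theorem 4.2).
2. The free boundary versions of these schemes can fail to converge, for every $m>1$ in Case 2 and for $m>2$ in Case 1 (Theorem 4.3).
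3. The implicit scheme in Case 0 converges uniformly up to the free boundary, with an explicit rate, for rough data. For $C^{1,1}$ pressure the rate is first order up to a logarithm (Theorem 4.4, the main result).
4. For smooth non-degenerate fronts it is second order in space on a graded mesh (Theorem 4.6).

The scheme in Case 0 is known; our contribution is its error analysis. We know of no earlier interface estimate of essentially first order that remains valid through a waiting time.

Sections 2 and 3 describe the trajectory equation and the schemes. Section 4 contains the analysis, and Section 5 applies it to three examples. The main theorem is proved in the Appendix.

## 2. Trajectory Equation of the PME

Let $p=\frac m{m-1}f^{m-1}$ be the pressure, and let $f_0,p_0$ be the initial density and pressure. The trajectory $x_e(X,t)$ starts at $X\in[a,b]$ and has velocity $-\partial_xp$. For any $k\neq0$ it satisfies
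$$f_0\,\partial_tx_e=-m f^{m-k}\,\partial_X\Big(\frac{f^k}{k}\Big),\qquad f=\frac{f_0}{\partial_Xx_e}.\tag{2.1}$$
Cases 0, 1 and 2 correspond to $k=m$, $k=1$ and $k=-1$. For positive data with no-flux boundary conditions, the end points stay fixed.

For free boundary problems we consider the PME on $\mathbb R$ and assume:

**(H)** $f_0\in L^1(\mathbb R)$ vanishes outside $[a,b]$ and has a positive lower bound on each compact subset of $(a,b)$.

We use the following classical facts; see [1, 2] and [18, Chapters 9 and 15].

- The mass $S=\int f_0$ is conserved, and $f(\cdot,t)\to f_0$ in $L^1$ as $t\to0$.
- For $t>0$, $f$ is continuous. It is positive and smooth on a bounded interval $(\xi_1(t),\xi_2(t))$ and vanishes elsewhere. This interval expands and eventually covers every bounded set.
- The Aronson–Bénilan estimate $\partial_x^2p\ge-1/((m+1)t)$ holds in $\mathcal D'(\mathbb R)$.
- If $p_0$ is Lipschitz with constant $V$, then so is $p(\cdot,t)$.

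It is convenient to label a particle by the mass $s=\int_a^Xf_0\in[0,S]$ on its left. We write $x(s,t)=x_e(X,t)$, so that $x(0,t)=\xi_1(t)$ and $x(S,t)=\xi_2(t)$. Regarding $f$ as a function of $(s,t)$, we have
$$x_t=-(f^m)_s,\qquad x_s=\frac1f,\qquad f|_{s=0,S}=0,\qquad x_{ts}\le\frac{x_s}{(m+1)t}.\tag{2.2}$$
By the last inequality, $x_t$ has one-sided limits at $s=0,S$. These are the velocities of the interfaces.

## 3. Numerical Method of Trajectory Equation

Let $\tau=T/N$ and $t_n=n\tau$. Unless stated otherwise, $h=(b-a)/M$ and $X_r=a+rh$. The admissible set is $\mathcal Q=\{z\in\mathbb R^{M+1}:z_0<\dots<z_M\}$, and all schemes start from $x_i^0=X_i$.

### 3.1 The schemes in Cases 1 and 2

Put
$$(D_hz)_{i-1/2}=\frac{z_i-z_{i-1}}h,\qquad (d_h\phi)_i=\frac{\phi_{i+1/2}-\phi_{i-1/2}}h.$$
Let $\widetilde D_h$ be the centred difference, replaced by the one-sided second-order difference at $i=0,M$. Define $\varrho^n=f_0/D_hx^n$ at the half-grid points. The schemes of [8] read, with $k=1$ or $k=-1$,
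$$\frac{x_i^{n+1}-x_i^n}{\tau}=-\frac{m}{f_0(X_i)}\Big(\frac{f_0(X_i)}{(\widetilde D_hx^n)_i}\Big)^{m-k}d_h\Big(\frac{(\varrho^{n+1})^k}{k}\Big)_i,\qquad 0<i<M.\tag{3.1}$$
For positive data the end nodes are fixed, and (3.1) has a unique solution in $\mathcal Q$ [8, Theorem 4.1]. For compactly supported data, the left end node obeys
$$(D_hx^n)_{1/2}^{m-1}\,\frac{x_0^{n+1}-x_0^n}{\tau}=-\frac m{m-1}\,\frac{f_0(X_1)^{m-1}}{h\,(D_hx^{n+1})_{1/2}},\tag{3.2}$$
and the right one obeys the mirror-image equation.

### 3.2 The scheme in Case 0 for problems with free boundaries

The mobility in (3.1) is evaluated at a mean of harmonic type of two neighbouring densities. It stays small when one cell is nearly empty, however dense the other is. If we replace it by the ratio of the jumps of $\varrho^m$ and $\varrho^k/k$ at the new time level, both cases turn into Case 0. We use this scheme with exact cell masses.

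On any mesh $a=X_0<\dots<X_M=b$, let $s_i$ be the label of $X_i$, and set
$$J_j=(s_{j-1},s_j),\qquad \nu_j=s_j-s_{j-1},\qquad \nu_0=\nu_{M+1}=0,\qquad \mu_i=\tfrac12(\nu_i+\nu_{i+1}).$$
For $z\in\mathcal Q$ define
$$\ell_j=z_j-z_{j-1},\qquad \rho_j=\frac{\nu_j}{\ell_j},\qquad P_j=\rho_j^m,\qquad U_i(z)=\frac{P_i-P_{i+1}}{\mu_i},$$
with $\rho_0=\rho_{M+1}=0$. The **fully discrete scheme** is
$$x_i^{n+1}=x_i^n+\tau\,U_i(x^{n+1}),\qquad 0\le i\le M.\tag{3.3}$$
No separate interface equation is needed. This is the backward Euler method for the system of [10].

We identify $z\in\mathcal Q$ with its piecewise linear interpolant $z(s)$. The numerical density $f_h^n$ equals $\rho_j(x^n)$ on $(x_{j-1}^n,x_j^n)$ and vanishes elsewhere.

## 4. Analysis of the Numerical Schemes

Constants $C,c>0$ never depend on $\tau$ or on the mesh. We begin with the standard properties of (3.3). Let $\mathcal E(z)=\frac1{m-1}\sum_j\nu_j\rho_j^{m-1}$.

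**Theorem 4.1.** *Under (H), scheme (3.3) is uniquely solvable in $\mathcal Q$, and*
$$\mathcal E(x^{n+1})-\mathcal E(x^n)\le-\tau\sum_i\mu_iU_i(x^{n+1})^2.$$
*Moreover, for $z,z'\in\mathcal Q$,*
$$\|z-z'\|_\infty\le\|z-z'-\tau(U(z)-U(z'))\|_\infty.\tag{4.1}$$

**Proof.** We have $\partial\mathcal E/\partial z_i=-\mu_iU_i$. Hence (3.3) is the Euler–Lagrange equation of $\mathcal E(z)+\sum\mu_i(z_i-x_i^n)^2/(2\tau)$. This function is strictly convex and tends to $+\infty$ at $\partial\mathcal Q$ and at infinity. The dissipation law follows from the convexity of $\mathcal E$.

At an index $i$ where $z-z'$ is largest, $\rho_i(z)\le\rho_i(z')$ and $\rho_{i+1}(z)\ge\rho_{i+1}(z')$. Thus $U_i(z)\le U_i(z')$. Exchanging $z$ and $z'$ gives (4.1). $\square$

Next we remove the step-ratio condition from [8, Theorem 4.3]. Here $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ are the discrete $L^2$ norm and inner product.

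**Theorem 4.2.** *Let $f_0\in C^3[a,b]$ be positive. Let $x_e\in C^4([a,b]\times[0,T])$ solve (2.1) with fixed end points and $\partial_Xx_e>0$. In Cases 1 and 2, the error $e_i^n=x_i^n-x_e(X_i,t_n)$ of (3.1) satisfies, for all $\tau$ and $h$,*
$$\|e^n\|_\infty+\|D_he^n\|_2+\|\widetilde D_he^n\|_2\le C(\tau+h^2).$$
*If $\tau+h$ is small, then also $\|f_0/\widetilde D_hx^n-f_0/\partial_Xx_e(\cdot,t_n)\|_2\le C(\tau+h^2)$.*

**Proof.** Consider a cell where $\varrho^{n+1}$ is largest. By (3.1), its right node has not moved left during the step, and its left node has not moved right. So $\varrho^{n+1}\le\varrho^n$ in that cell. The same argument applies to the minimum, whence
$$\min f_0\le\varrho^n\le\max f_0.\tag{4.2}$$
Thus $D_hx^n$ and $w^n:=D_hx_e(t_n)$ stay in a fixed compact subinterval of $(0,\infty)$.

Put $\Phi(q)=-(f_0/q)^k/k$, modified outside that interval so that $c\le\Phi'\le C$ and $|\Phi''|\le C$ on $\mathbb R$. Let $g=D_he$ and $\theta=\Phi(w+g)-\Phi(w)$. The truncation error is $O(\tau+h^2)$ and $d_h\Phi(w)$ is bounded. Therefore, at interior nodes,
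$$\frac{e^{n+1}-e^n}{\tau}=\Gamma^n\,d_h\theta^{n+1}+r^n,\qquad \Gamma^n\ge c,\qquad\|r^n\|_2\le C(\|g^n\|_2+\tau+h^2),$$
where $\Gamma^n=mf_0^{m-k-1}(\widetilde D_hx^n)^{k-m}$. Testing with $-\tau d_h\theta^{n+1}$ gives
$$\langle g^{n+1}-g^n,\theta^{n+1}\rangle+c\tau\|d_h\theta^{n+1}\|_2^2\le C\tau\big(\|g^n\|_2^2+(\tau+h^2)^2\big).$$

The quantity $B^n=h\sum\int_0^{g^n}[\Phi(w^n+\zeta)-\Phi(w^n)]\,d\zeta$ is comparable to $\|g^n\|_2^2$. It is convex in $g^n$, and $|w^{n+1}-w^n|\le C\tau$. Hence
$$B^{n+1}-B^n\le\langle g^{n+1}-g^n,\theta^{n+1}\rangle+C\tau\|g^n\|_2^2.$$
Gronwall's inequality yields $\|g^n\|_2^2+\tau\|d_h\theta^n\|_2^2\le C(\tau+h^2)^2$, which implies the first claim.

The inverse inequality and the discrete Agmon inequality now give
$$\|\theta^n\|_\infty^2\le C(\tau+h^2)^2\min(h^{-1},\tau^{-1/2})\le C(\tau+h^2)^{3/2}.$$
So for small $\tau+h$, $\widetilde D_hx^n$ is bounded away from zero at the end nodes too. The second claim follows. $\square$

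The next result shows that this theorem does not extend to general compactly supported data.

**Theorem 4.3.** *Let $f_0$ be continuous, satisfy (H), and equal $(X-a)^\gamma$ for $X>a$ near $a$, with $\gamma>0$. Assume $\gamma(m-1)>2$ in Case 2, or $\gamma(m-2)>2$ in Case 1. Then, for every $T$, all small $h$ and all $\tau$, any solution in $\mathcal Q$ of (3.1)–(3.2) satisfies*
$$a-Ch\le x_0^n\le a\qquad(t_n\le T).$$
*This remains true if the end nodes are held fixed during some steps, as in the waiting time algorithm of [8].*

Since $\xi_1(t)\to-\infty$, neither the interface nor the density converges once $T$ is large. When $\gamma(m-1)$ is an integer, $p_0$ can be chosen in $C^\infty[a,b]$.

**Proof.** Let $q^n=(D_hx^n)_{1/2}$. Put $\beta=\gamma(m-1)-2$ in Case 2 and $\beta=\gamma(m-2)-2$ in Case 1. Suppose that $q^n\ge1/2$, so that $(\widetilde D_hx^n)_1\ge1/4$.

In Case 2, dropping the positive term $1/\varrho_{3/2}^{n+1}$ in (3.1) shows that node 1 has velocity at least $-Ch^{1+\beta}q^{n+1}$. In Case 1, the upper bound in (4.2) still holds, because the end nodes never move inwards. So that velocity is at least $-Ch^{1+\beta}$.

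Node 0 never moves right. In both cases we obtain
$$\min(1,q^{n+1})\ge\min(1,q^n)-C\tau h^\beta.$$
By induction, $q^n\ge1-CTh^\beta\ge1/2$ for small $h$. Now (3.2) gives $|x_0^{n+1}-x_0^n|\le C\tau h^{\gamma(m-1)-1}\le C\tau h$. $\square$

Scheme (3.3) has no such defect.

**Theorem 4.4.** *Let $m>1$, assume (H), and let $x^n$ solve (3.3) on the uniform mesh. Define $\varepsilon$ in one of the following ways.*

- *(a) With no further assumption, $\varepsilon=\tau^{\frac1{m+1}}+h+\max_j\nu_j^{\frac{m-1}{m+1}}$.*
- *(b) If $p_0$ is Lipschitz on $\mathbb R$, $\varepsilon=\tau+h^{\frac m{m+1}}$.*
- *(c) If in addition $p_0'$ is Lipschitz on $(a,b)$, $\varepsilon=\tau+h$.*

*Then, whenever $\varepsilon\le1/2$,*
$$\max_{n\le N}\ \sup_{0\le s\le S}|x^n(s)-x(s,t_n)|\le C\varepsilon|\log\varepsilon|.\tag{4.3}$$
*In particular, $|x_0^n-\xi_1(t_n)|+|x_M^n-\xi_2(t_n)|\le C\varepsilon|\log\varepsilon|$. In case (c) we also have*
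$$\|x^n-x(\cdot,t_n)\|_{L^2(0,S)}\le C(\tau+h).\tag{4.4}$$
*The constant depends on $m$, $T$ and $f_0$. In case (a) it depends on $f_0$ only through an upper bound for $S$.*

The norms in (4.3) and (4.4) are the Wasserstein distances $W_\infty$ and $W_2$ between $f_h^n$ and $f(\cdot,t_n)$. Case (c) allows arbitrarily flat data, including those of Theorem 4.3. The proof is given in the Appendix.

**Corollary 4.5.** *In cases (b) and (c),*
$$\|(f_h^n)^{m-1}-f(\cdot,t_n)^{m-1}\|_{L^\infty(\mathbb R)}\le C(\varepsilon|\log\varepsilon|)^{1/2}.$$

**Proof.** By (4.3) and Lemma A.3, some $\delta=C\varepsilon|\log\varepsilon|$ bounds both the error (4.3) and the numerical cell lengths. We may assume $\delta\le1$, since both densities are bounded by $\max f_0$, as in (4.2).

The proof of Lemma A.3 gives $|U_i(x^n)|\le2V$. Hence $|\rho_{i+1}^{m-1}-\rho_i^{m-1}|\le V(\ell_i+\ell_{i+1})$, with $\ell_0=\ell_{M+1}=0$. So $(f_h^n)^{m-1}$ and $f^{m-1}$ each vary by at most $C\sqrt\delta$ on intervals of length $4\sqrt\delta$.

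The mass of either density in an interval of radius $\sqrt\delta$ is at most the mass of the other in the concentric interval of radius $\sqrt\delta+\delta$. So its minimum on the first interval is at most $1+\sqrt\delta$ times the maximum of the other on the second. The claim follows. $\square$

Under a smoothness assumption of the kind made in [8], the logarithm disappears and second order is attainable.

**Theorem 4.6.** *Assume (H) and $p_0\in C^3[a,b]$, with $p_0(a)=p_0(b)=0$ and $p_0'(a)>0>p_0'(b)$. Assume $x_e\in C^4([a,b]\times[0,T])$ and $\partial_Xx_e>0$. On the graded mesh*
$$X_i=a+30(b-a)\int_0^{i/M}\zeta^2(1-\zeta)^2\,d\zeta,$$
*scheme (3.3) satisfies*
$$\max_{n\le N,\ 0\le i\le M}|x_i^n-x_e(X_i,t_n)|\le C(\tau+M^{-2}).$$
*On the uniform mesh the bound is $C(\tau+h)$.*

The Barenblatt solution meets these assumptions for every $m>1$.

**Proof.** Let $\kappa$ be the distance from $X$ to $\{a,b\}$. Then $f_0\asymp\kappa^{1/(m-1)}$, and $|f_0^{(l)}|\le Cf_0\kappa^{-l}$ for $l=1,2$. Since $\partial_s=f_0^{-1}\partial_X$, the functions $v=x_s$ and $u=x_t$ satisfy
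$$|v_{ss}|+|v_{sst}|\le\frac C{f_0^3\kappa^2},\qquad|u_s|\le\frac C{f_0},\qquad|u_{ss}|\le\frac C{f_0^2\kappa}.$$
Let $\bar s_j$ be the midpoint of $J_j$, with $\bar s_0=0$ and $\bar s_{M+1}=S$. Define
$$z_i(t)=x(0,t)+\sum_{j\le i}\nu_j\,v(\bar s_j,t).$$

Write $\Delta_j=X_j-X_{j-1}$, and let $\kappa_j$ be the maximum of $\kappa$ on cell $j$. The midpoint rule on $J_j$ has error $O(\Delta_j^3/\kappa_j^2)$ for both $v$ and $v_t$. On inner cells this follows from Taylor's formula. On the two end cells, the integral and its approximation are both $O(\Delta_j)$.

On the graded mesh $\Delta_j\asymp M^{-1}\kappa_j^{2/3}$. Summing over the cells gives
$$|z_i-x(s_i,t)|+|\dot z_i-u(s_i,t)|\le CM^{-2}.$$
On the uniform mesh the sum is $O(h)$.

By construction $P_j(z)=f(\bar s_j,t)^m$. By (2.2), $U_i(z)$ is therefore the mean of $u$ over $(\bar s_i,\bar s_{i+1})$. It differs from $u(s_i,t)$ by at most $C$ times the width of the adjacent cells. This is $O(h)$ on the uniform mesh, and $O(M^{-3})$ for $i=0,1,M-1,M$ on the graded mesh. At the other graded nodes, Taylor's formula bounds the difference by
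$$C\Big(\frac{|\nu_{i+1}-\nu_i|}{f_0}+\frac{\mu_i^2}{f_0^2\kappa}\Big)\le C\Big(|\Delta_{i+1}-\Delta_i|+\frac{\Delta_i^2}\kappa\Big)\le CM^{-2}.$$
Hence $z(t_{n+1})-z(t_n)-\tau U(z(t_{n+1}))$ is $O(\tau(\tau+M^{-2}))$ on the graded mesh and $O(\tau(\tau+h))$ on the uniform one. Applying (4.1) at every step completes the proof. $\square$

## 5. Examples

The following examples are analytical consequences of Theorem 4.4 and its proof.

**Example 1. Computing the waiting time.** Let $t^*=\sup\{t:\xi_1(t)=a\}$ and $T>t^*$. Define
$$t_h^*=\min\{t_n:\ x_0^n<a-\varepsilon|\log\varepsilon|^2\}.$$
For small $\varepsilon$, (4.3) gives $t_h^*>t^*$. It also gives $t_h^*\le t+\tau$ whenever $t\le T$ and $\xi_1(t)\le a-2\varepsilon|\log\varepsilon|^2$. Since $\xi_1$ is monotone, $t_h^*\to t^*$ for *all* data satisfying (H). If $a-\xi_1(t)\ge c(t-t^*)^\gamma$ just after $t^*$, then
$$0<t_h^*-t^*\le\tau+C(\varepsilon|\log\varepsilon|^2)^{1/\gamma}.$$

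**Example 2. Sharpness of the spatial order.** In case (c), let $p_0=(X-a)^2$ near $a$, so that $t^*>0$ [18, Chapter 15]. Then $\nu_1^{m-1}=c\,h^{m+1}$ for small $h$. From $U_1-U_0\le4P_1/\nu_1$ we get $\ell_1(x^n)\le h(1+4ct_n)$. Since $U_0=-2\nu_1^{m-1}\ell_1^{-m}$, it follows that
$$\xi_1(t_n)-x_0^n\ge c'\,h\,t_n\qquad(t_n\le t^*).$$
Thus the first order in $h$ in Theorem 4.4(c) cannot be raised.

**Example 3. Several supports.** Let $f_0\ge0$ be any nonzero integrable function whose support has convex hull $[a,b]$. Apply (3.3) to $f_0+h\mathbf 1_{[a,b]}$, which satisfies (H). The corresponding exact solution $\tilde f$ lies above $f$ and has excess mass $\sigma=h(b-a)$.

Let $\Lambda_\sigma$ be as in Lemma A.2. If an interface of $\tilde f$ is at least $\Lambda_\sigma(t)$ beyond the outer interface of $f$, that lemma bounds its speed by $2\Lambda_\sigma(t)/t$. So the gap never exceeds $(2m+3)\Lambda_\sigma(T)\le C\varepsilon$. The outer interfaces are therefore computed at the rate (a), and no remeshing is needed when supports merge.

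## 6. Concluding Remarks

For positive solutions, the schemes of [8] converge at the optimal rate without any step-ratio condition. With a free boundary they can fail, whereas the implicit scheme in Case 0 converges uniformly, through waiting times and for rough data.

Two questions remain open here. We have removed the logarithm in (4.3) only for smooth non-degenerate fronts, and we do not know whether it is needed in general. We have also not decided whether (3.1)–(3.2) converges in the situations that Theorem 4.3 leaves out, such as non-degenerate fronts or Case 1 with $m\le2$.

## Appendix: Proof of Theorem 4.4

We compare both $x$ and $x^n$ with the semi-discrete solution
$$\dot y=U(y),\qquad y_i(0)=X_i.$$
It exists for all time, because $\mathcal E(y)$ decreases and so the cell lengths stay bounded below. Lemmas A.4 and A.5 bound exponential moments of the two errors with respect to mass. Lemma A.2 then turns these into a uniform bound.

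The cell lengths of $y$ satisfy $\dot\ell=L(\ell)$, where $L_j=U_j-U_{j-1}$. The function $L_j$ is homogeneous of degree $-m$ and nondecreasing in $\ell_l$ for $l\ne j$. Hence this system has a comparison principle.

The first lemma is a discrete Aronson–Bénilan estimate. Its first part was proved for equal masses in [6], and we use the scaling argument of Bénilan and Crandall [3]. See [4] for a time-discrete version without spatial discretization.

**Lemma A.1.** *For $t>0$ and $n\ge1$,*
$$L_j(\ell(y(t)))\le\frac{\ell_j(y(t))}{(m+1)t},\qquad L_j(\ell(x^n))\le\frac{\ell_j(x^n)}{t_n}.$$

**Proof.** For $\beta>1$, the function $\beta\ell(\beta^{-m-1}t)$ solves $\dot\ell=L(\ell)$ with larger initial data. It is therefore at least $\ell(t)$. Differentiating at $\beta=1$ gives the first bound.

With $\ell^n=\ell(x^n)$, the second bound reads $\ell^n-\ell^{n-1}\le\ell^n/n$. This is clear for $n=1$. Assume it for $n$, and let $\beta=\max_j\ell_j^{n+1}/\ell_j^n$. If $\beta>1$, then at a maximizing index
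$$(\beta-1)\ell_j^n=\tau L_j(\ell^{n+1})\le\tau\beta^{-m}L_j(\ell^n)\le\ell_j^n/n.$$
So $\beta\le1+1/n$, which is the claim for $n+1$. $\square$

Below, a *particle* is any label $s\in[0,S]$ of $x(\cdot,t)$, or any node of $y(t)$ or of $x^n$. In the last case $t=t_n$ and the velocity is $U_i(x^n)$. Put
$$\Lambda_\sigma(t)=\Big[3\Big(\frac m{m-1}\Big)^m\sigma^{m-1}t\Big]^{1/(m+1)},\qquad\text{so that}\quad\int_0^t\frac{\Lambda_\sigma(t')}{t'}\,dt'=(m+1)\Lambda_\sigma(t).$$

**Lemma A.2.** *If a particle has speed greater than $2\Lambda_\sigma(t)/t$ at time $t>0$, then the mass within distance $\Lambda_\sigma(t)$ behind it exceeds $\sigma$.*

**Proof.** Write $\Lambda=\Lambda_\sigma(t)$. Say the particle moves right and has label $s_*$ and position $z_*$. By (2.2) or Lemma A.1, every particle in $[z_*-\Lambda,z_*]$ has velocity greater than $\Lambda/t$. The left end of the support never moves right, so it lies to the left of this interval.

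Let $\sigma'$ be the mass in the interval. For $s_*-\sigma'<s<s_*$, the density $r$ satisfies
$$r(s)^m\ge\frac{\Lambda}{2t}(s_*-s).$$
For the exact solution this follows from (2.2). In the discrete cases, with $s_*=s_i$ and $s\in J_j$, it follows from $P_j\ge\sum_{l=j}^i\mu_lU_l$. Hence
$$\Lambda=\int_{s_*-\sigma'}^{s_*}\frac{ds}{r}\le\frac m{m-1}\Big(\frac{2t}\Lambda\Big)^{1/m}(\sigma')^{(m-1)/m}.$$
This says $3\sigma^{m-1}\le2(\sigma')^{m-1}$. $\square$

Taking $\sigma=S$ bounds all speeds by $2\Lambda_S(t)/t$. Consequently,
$$\text{in a time interval of length }\theta,\text{ no particle moves by more than }2(m+1)\Lambda_S(\theta).\tag{A.1}$$

**Lemma A.3.** *In each of the cases (a)–(c) there is $\eta=C\varepsilon$ such that, on $[0,T]$:*

- *(R1) the lengths $y_j-y_{j-1}$ and $x(s_j,t)-x(s_{j-1},t)$ are at most $\eta$;*
- *(R2) no particle moves by more than $\eta$ in a time interval of length $\tau$.*

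**Proof.** (a) Property (R2) follows from (A.1). Whenever cell $j$ is longer than $\Lambda_{\nu_j}(t)$, Lemma A.2 shows that it grows at rate at most $4\Lambda_{\nu_j}(t)/t$. Its length is therefore at most $h+(4m+5)\Lambda_{\nu_j}(T)$.

(b) Let $V$ be the Lipschitz constant of $p_0$. Since $\partial_s(f_0^m)=p_0'$, the function $f_0^m$ is $V$-Lipschitz in $s$, and it vanishes at both ends. Each $P_j(x^0)$ is a value of $f_0^m$ on cell $j$. Hence $|U_i(x^0)|\le2V$.

Applying (4.1) to $x^{n+1}$ and $x^n$ shows that $\|U(x^n)\|_\infty$ does not increase. Letting $\tau\to0$ gives the same bound for $U(y)$, and $|x_t|\le V$. This proves (R2).

All cell lengths are at most $5h$ up to time $h/V$. Afterwards, (2.2) and Lemma A.1 bound them by $5h(Vt/h)^{1/(m+1)}$. This proves (R1).

(c) Only (R1) needs improving. Let $K=\|p_0''\|_{L^\infty(a,b)}$, and let $\pi_j$ be the value of $f_0^m$ at the midpoint of $J_j$. Call cell $j$ *steep* if $g:=\max|p_0'|\ge2Kh$ on it.

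On a steep cell, $p_0$ is monotone with slope between $g/2$ and $g$ in modulus. On one half of the cell it is therefore at least a quarter of its maximum, which gives $\pi_j\le CP_j(x^0)$. Monotonicity also gives $\nu_j/2\le h\pi_j^{1/m}$, that is, $\pi_j\ge2^{-m}P_j(x^0)$. On the other cells, $|\pi_j-P_j(x^0)|\le2Kh\nu_j$.

Put $\pi_j^*=\pi_j$ on steep cells and $\pi_j^*=P_j(x^0)$ on the others, and let $\pi_j=\pi_j^*=0$ for $j=0,M+1$. The lengths $\ell_j^*=\nu_j(\pi_j^*)^{-1/m}$ are then comparable to $h$.

The quotient $(\pi_i-\pi_{i+1})/\mu_i$ is a mean of $-p_0'$ over points within distance $h$ of $X_i$. So $(\pi_i^*-\pi_{i+1}^*)/\mu_i$ differs from $-p_0'(X_i)$ by at most $5Kh$. Therefore
$$L_j(\ell^*)\le11Kh\le C\ell_j^*.$$
For large $C$, the function $C(1+t)\ell^*$ is a supersolution of $\dot\ell=L(\ell)$ that starts above $h$. Thus $\ell_j(y(t))\le Ch$.

The rest of the Appendix uses only (R1) and (R2), so it proves case (a) of the theorem independently of (c). Letting $\tau\to0$ and then $h\to0$ in case (a) transfers the last bound to $\partial_Xx_e\le C$. This gives (R1) for $x$. $\square$

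**Lemma A.4 (error in space).** *Let $e=y(s,t)-x(s,t)$ and $\lambda=1/(400m\eta)$. For $0<t\le T$, the function $F=\int_0^S\cosh(\lambda e)\,ds$ satisfies $F'\le F/t$. Moreover,*
$$\frac d{dt}\int_0^Se^2\,ds\le C\eta^2\frac d{dt}\sum_j\nu_j\log\ell_j(y).\tag{A.2}$$

**Proof.** *Step 1: the error identity.* Let $u=y_t$, which is piecewise linear with nodal values $u_i=U_i(y)$. Let $r=\rho_j(y)$ on $J_j$. On $J_j$, with $\zeta=(s-s_{j-1})/\nu_j$, put
$$R=\tfrac12\nu_j\big[(1-\zeta)^2u_{j-1}-\zeta^2u_j\big].$$
By the definition of $U_i$, the function $r^m+R$ is continuous and vanishes at $s=0,S$. Also $y_t=-(r^m+R)_s$.

Write $\omega=\cosh(\lambda e)$ and $I=(r^m-f^m)(1/f-1/r)\ge0$. Since $e_s=1/r-1/f$, integration by parts gives
$$F'=\lambda^2\int_0^S\omega\,(-I+Re_s)\,ds.\tag{A.3}$$
By (R1), $\int_{J_j}|e_s|\le2\eta$, and $\omega$ varies by at most a factor 3 on each cell.

Put $w=r|e_s|=|1-r/f|$. Since $|1-(f/r)^m|\ge|1-f/r|\ge w/(1+w)$, we have
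$$I\ge r^{m-1}\frac{w^2}{1+w}.\tag{A.4}$$

*Step 2: estimates on one cell.* For each node define
$$G_i=\eta|u_i|\min\big(\eta|\rho_{i+1}-\rho_i|,\ \mu_i\big).$$
For cell $j$, let $i\in\{j-1,j\}$ be an end node with the larger $|u_i|$, and set
$$\theta_j=\min(1,\eta|u_i|r^{1-m}),\qquad g_j=\eta\nu_j|u_i|\theta_j.$$

We claim that $g_j\le4mG_i$. First, $\nu_j\theta_j\le2\mu_i$. Second, we have $\nu_j\le\eta r$ and $\nu_j|u_i|\le2|P_{i+1}-P_i|$, and $\min(1,|q^m-1|)\le2m|q-1|$ for all $q\ge0$. These give
$$\nu_j\theta_j\le\eta r\min\big(1,\ 2|P_{i+1}-P_i|/r^m\big)\le4m\eta|\rho_{i+1}-\rho_i|.$$
This proves the claim. With $\mathcal G=\sum_i\omega(s_i)G_i$, and since each node belongs to at most two cells,
$$\sum_jg_j\max_{J_j}\omega\le24m\,\mathcal G.\tag{A.5}$$

On $J_j$ we have $|R|\le B:=\nu_j|u_i|/2$. If $\theta_j=1$, then $\int_{J_j}|Re_s|\le2\eta B=g_j$. Otherwise put $\beta=B/r^m$, and use
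$$\beta w\le\frac{w^2}{6(1+w)}+\frac32\beta^2(1+w),\qquad\int_{J_j}(1+w)\le3r\eta.$$
Together with (A.4), this gives in either case
$$\int_{J_j}|Re_s|\le\frac16\int_{J_j}I+2g_j.\tag{A.6}$$
Writing $\mathcal I=\int\omega I$, we obtain from (A.3), (A.5) and (A.6) that
$$F'\le\lambda^2\big(-\tfrac12\mathcal I+48m\,\mathcal G\big).\tag{A.7}$$

*Step 3: a Hardy-type bound for $\mathcal G$.* Define
$$H=\operatorname{sgn}(u)\min(\eta^2r|u|,\ \eta r^m)$$
on the cells, and $H=0$ outside $[0,S]$. Inside a cell, $H$ is nondecreasing in $u$ with slope at most $\eta^2r$. Lemma A.1 gives $u_s\le1/(rt)$. Hence $H_s\le\eta^2/t$.

At node $i$, the quantities $u_i$ and $\rho_{i+1}-\rho_i$ have opposite signs. So $H$ jumps downwards there, by at least
$$\min\big(\eta^2|u_i||\rho_{i+1}-\rho_i|,\ \eta|P_{i+1}-P_i|\big)=G_i.$$
Integrating $(\omega H)_s$ over the cells and using $|\omega_s|\le\lambda\omega|e_s|$, we find
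$$\mathcal G\le\frac{\eta^2}tF+\lambda\int\omega|He_s|.$$

On $J_j$ we have $|H|\le\eta r^m\theta_j$. Since $\theta_j\le1$, we also have $\theta_jw\le2w^2/(1+w)+\theta_j^2$. Thus $|He_s|\le\eta(2I+r^{m-1}\theta_j^2)$. As $\nu_jr^{m-1}\theta_j^2\le g_j$, (A.5) gives
$$\mathcal G\le\frac{\eta^2}tF+\lambda\eta\,(2\mathcal I+24m\,\mathcal G).$$
By the choice of $\lambda$, this implies $\mathcal G\le2\eta^2F/t+\mathcal I/(100m)$. Inserting it in (A.7) proves $F'\le F/t$.

Finally, Step 1 without the weight gives $\frac12\frac d{dt}\int e^2=\int(-I+Re_s)$. By (A.6) this is at most
$$16m\sum_iG_i\le16m\eta^2\sum_i|u_i||\rho_{i+1}-\rho_i|.$$
The last sum equals $\sum_j\rho_j(u_j-u_{j-1})=\frac d{dt}\sum_j\nu_j\log\ell_j$. This proves (A.2). $\square$

First-order Hilbert-norm estimates for the backward Euler method are known for convex gradient flows [17]. The next lemma is an exponentially weighted counterpart.

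**Lemma A.5 (error in time).** *For all $n\le N$,*
$$\sum_i\mu_i\cosh\frac{x_i^n-y_i(t_n)}{16\eta}\le3S.$$

**Proof.** For $n\le2$ this follows from (R2). By reflection, it suffices to prove the bound with $\exp$ in place of $\cosh$.

*Step 1: the functional.* Let $\lambda=1/(16\eta)$. Let $\hat x(t)$ be the piecewise linear interpolant of $x^n$ in time, and let $\check x(t)=\hat x(t-\tau)$. For $t\ge t_2$ define
$$e=\tfrac12(\hat x+\check x)-y,\qquad\delta=\hat x-\check x,\qquad\phi=\lambda e+4\lambda^2\delta^2,\qquad F=\sum_i\mu_i\exp\phi_i.$$

Fix $t=t_n+\theta\tau$ with $n\ge2$ and $0<\theta<1$, and write $\delta^n=x^n-x^{n-1}$. Then
$$\dot e=\tfrac12\big(U(x^{n+1})+U(x^n)\big)-U(y),\qquad\dot\delta=\frac{\delta^{n+1}-\delta^n}\tau=U(x^{n+1})-U(x^n).$$
Put $\delta^*=\delta^{n+1}-\frac{1-\theta}8(\delta^{n+1}-\delta^n)$. At every node $(\delta^*-\delta)\dot\delta\ge0$. Therefore
$$F'\le\sum_i\mu_i\exp(\phi_i)\big(\lambda\dot e_i+8\lambda^2\delta_i^*\dot\delta_i\big).$$

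We now sum by parts, using $\sum_i\mu_iU_i\psi_i=\sum_jP_j(\psi_j-\psi_{j-1})$. On each cell we interpolate $e$, $\delta$ and $\delta^*$ linearly in $\zeta\in[0,1]$, and write $\psi_j-\psi_{j-1}=\int_0^1\partial_\zeta\psi$. Dropping the cell index, we obtain
$$F'\le\lambda^2\sum_j\int_0^1\exp(\phi)\Big[(\tilde P-P^y)(\tilde\ell-\ell^y)-(7+\theta)I_{n+1}+(1-\theta)Y\Big]d\zeta.\tag{A.8}$$
Here a superscript $n$ or $y$ refers to $x^n$ or $y(t)$, and
$$\tilde P=(\tfrac12+8\lambda\delta^*)P^{n+1}+(\tfrac12-8\lambda\delta^*)P^n,\qquad\tilde\ell=(\tfrac12+8\lambda\delta)\,\ell(\hat x)+(\tfrac12-8\lambda\delta)\,\ell(\check x),$$
$$I_n=(P^n-P^{n-1})(\ell^{n-1}-\ell^n)\ge0,\qquad Y=(P^{n+1}-P^n)(\ell^n-\ell^{n-1}).$$
By (R2), $\tilde P$ and $\tilde\ell$ are convex combinations.

*Step 2: the bracket in (A.8).* We use only that $P$ is a decreasing function of $\ell$. Let $I^*=\max(I_n,I_{n+1})$.

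The product $(\tilde P-P^y)(\tilde\ell-\ell^y)$ is a convex combination of the terms
$$T_{kl}=(P^k-P^y)(\ell^l-\ell^y),\qquad k\in\{n,n+1\},\quad l\in\{n-1,n,n+1\}.$$
The weight of $T_{n+1,n-1}$ is at most $1-\theta$. A term $T_{kl}$ is positive only if $\ell^y$ lies between $\ell^k$ and $\ell^l$. Hence $T_{kl}\le I^*$ whenever $|k-l|\le1$. For the remaining term there are two cases.

- Suppose $\ell^{n+1}$ and $\ell^{n-1}$ lie on the same side of $\ell^n$. The interval between them is contained in the interval from $\ell^n$ to the farther one. So $T_{n+1,n-1}\le I^*$, and likewise $0\le Y\le I^*$.
- Suppose they lie on opposite sides, so that $Y\le0$. If $\ell^y$ is between $\ell^n$ and $\ell^{n-1}$, splitting $P^{n+1}-P^y$ at $P^n$ gives $T_{n+1,n-1}\le|Y|+I_n$. If $\ell^y$ is between $\ell^n$ and $\ell^{n+1}$, splitting $\ell^{n-1}-\ell^y$ at $\ell^n$ gives $T_{n+1,n-1}\le|Y|+I_{n+1}$.

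In both cases the bracket is at most $2I^*-7I_{n+1}\le2I_n-5I_{n+1}$. With $W_j(t)=\int_0^1\exp(\phi)\,d\zeta$ on cell $j$, we conclude that
$$F'\le\lambda^2\sum_jW_j(t)\,(2I_{n,j}-5I_{n+1,j}).$$

*Step 3: summation in time.* By (R2), $|\phi(t)-\phi(t-\tau)|\le\frac18+\frac1{64}$ for $t\ge t_3$. So $W_j(t)\le2W_j(t-\tau)$, and the positive term on each time interval is absorbed by the negative term on the preceding one. Only the positive term on $[t_2,t_3]$ remains.

On that interval $|e|\le6\eta$, so $\exp\phi\le2$. Also
$$\sum_jI_{2,j}=\sum_i\mu_i\big(U_i(x^1)-U_i(x^2)\big)(x_i^2-x_i^1)\le\frac{2S\eta^2}\tau.$$
Therefore $F(t_n)\le2S+S/32$. Finally, $\lambda(x^n-y(t_n))\le\phi(t_n)+\frac1{32}$, and the lemma follows. $\square$

**Proof of Theorem 4.4.** For $t\le\eta^{m+1}$, (R1) and (A.1) give $|y-x|\le C\eta$. Integrating $F'\le F/t$ from that time on, Lemma A.4 yields
$$\int_0^S\cosh\frac{y-x}{400m\eta}\,ds\le C\eta^{-m-1}\qquad(t\le T).$$
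By convexity, Lemma A.5 also holds for the interpolants in $s$, with the sum replaced by an integral.

Put $E(s,t)=x^n(s)-x(s,t)$ for $t\in(t_{n-1},t_n]$. The two bounds, (R2) and the Cauchy–Schwarz inequality give
$$\int_0^S\exp\frac{|E(s,t)|}{C\eta}\,ds\le C\eta^{-m-1}.$$
Choose $\sigma$ so that $\Lambda_\sigma(T)=\eta$; it is a constant times $\eta^{(m+1)/(m-1)}$. By Chebyshev's inequality there is $\delta=C\varepsilon|\log\varepsilon|$ such that
$$\big|\{s:|E(s,t)|>\delta\}\big|\le\sigma\qquad(0<t\le T).\tag{A.9}$$

Suppose that $E(s_i,t)>\delta+\eta$ for some node $i$ and some $t\in(t_{n-1},t_n]$. Both $x^n(s)$ and $x(s,t)$ increase in $s$. So $E>\delta$ at every label whose numerical position is within $\eta$ to the left of $x_i^n$. Likewise, $E>\delta$ at every label whose exact position is within $\eta$ to the right of $x(s_i,t)$.

By (A.9), each of these two sets has mass at most $\sigma$. Lemma A.2 now gives
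$$U_i(x^n)\le\frac{2\Lambda_\sigma(t_n)}{t_n}\le\frac{2\Lambda_\sigma(t)}t,\qquad x_t(s_i,t)\ge-\frac{2\Lambda_\sigma(t)}t.$$

The function $\hat x_i(t)-x(s_i,t)$ is absolutely continuous, vanishes at $t=0$, and differs from $E(s_i,t)$ by at most $\eta$. We have just shown that its derivative is at most $4\Lambda_\sigma(t)/t$ whenever it exceeds $\delta+2\eta$. Hence it never exceeds $\delta+2\eta+4(m+1)\eta$.

The lower bound is symmetric. This proves (4.3) at the nodes, and (R1) extends it to all $s$.

In case (c) we have $\ell_j(y(t))\le Ch$. Integrating (A.2) therefore gives $\|y-x\|_{L^2(0,S)}\le C\eta$. Lemma A.5 gives $\|x^n-y(t_n)\|_{L^2(0,S)}\le C\eta$, and (4.4) follows. $\square$

## References

[1] D.G. Aronson, Regularity properties of flows through porous media, SIAM J. Appl. Math. 17 (1969) 461–467.

[2] D.G. Aronson, P. Bénilan, Régularité des solutions de l'équation des milieux poreux dans $\mathbb R^N$, C. R. Acad. Sci. Paris Sér. A-B 288 (1979) A103–A105.

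[3] P. Bénilan, M.G. Crandall, Regularizing effects of homogeneous evolution equations, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23–39.

[4] F. Coudreuse, An Aronson–Bénilan / Li–Yau estimate in the JKO scheme in small dimension, arXiv:2604.04169.

[5] E. DiBenedetto, D. Hoff, An interface tracking algorithm for the porous medium equation, Trans. Amer. Math. Soc. 284 (1984) 463–500.

[6] M. Di Francesco, D. Matthes, The Aronson–Bénilan estimate for a Lagrangian particle discretization of the porous medium equation, arXiv:2602.06835.

[7] C. Duan, W. Chen, C. Liu, C. Wang, X. Yue, A second order accurate numerical scheme for the porous medium equation by an energetic variational approach, arXiv:2006.12354.

[8] C. Duan, C. Liu, C. Wang, X. Yue, Numerical methods for porous medium equation by an energetic variational approach, J. Comput. Phys. 385 (2019) 13–32; arXiv:1806.10775, whose theorem numbers we use.

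[9] C. Duan, C. Liu, C. Wang, X. Yue, Convergence analysis of a numerical scheme for the porous medium equation by an energetic variational approach, arXiv:1910.04578.

[10] J. Fischer, D. Matthes, The waiting time phenomenon in spatially discretized porous medium and thin film equations, arXiv:1911.04185.

[11] T.O. Gallouët, Q. Mérigot, A. Natale, Convergence of a Lagrangian discretization for barotropic fluids and porous media flow, arXiv:2105.12605.

[12] L. Gosse, G. Toscani, Identification of asymptotic decay to self-similarity for one-dimensional filtration equations, SIAM J. Numer. Anal. 43 (2006) 2590–2606.

[13] D. Hoff, B.J. Lucier, Numerical methods with interface estimates for the porous medium equation, RAIRO Modél. Math. Anal. Numér. 21 (1987) 465–485.

[14] D. Matthes, H. Osberger, Convergence of a variational Lagrangian scheme for a nonlinear drift diffusion equation, arXiv:1301.0747.

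[15] L. Monsaingeon, An explicit finite-difference scheme for one-dimensional generalized porous medium equations: interface tracking and the hole filling problem, ESAIM: M2AN 50 (2016) 1011–1033.

[16] T. Nakaki, K. Tomoeda, Numerical approach to the waiting time for the one-dimensional porous medium equation, Quart. Appl. Math. 61 (2003) 601–612.

[17] R.H. Nochetto, G. Savaré, C. Verdi, A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations, Comm. Pure Appl. Math. 53 (2000) 525–589.

[18] J.L. Vázquez, The Porous Medium Equation, Oxford University Press, 2007.

[19] M. Westdickenberg, J. Wilkening, Variational particle schemes for the porous medium equation and for the system of isentropic Euler equations, ESAIM: M2AN 44 (2010) 133–166.
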